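\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Riesz projections in arbitrary dimension]
{Riesz projections of periodic Schr\"odinger operators with complex
potentials in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L=-\Delta+v$ act on a rational flat torus of any dimension $d$.
The potential is complex and arbitrarily large. It may be continuous,
piecewise continuous, or singular (for example of Coulomb type if
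$d\ge3$). We prove that the Riesz projections
$$
P_n=\frac1{2\pi i}\int_{C_n}(z-L)^{-1}dz,\qquad C_n=n+C_0,
$$
over the translates of one rectangle $C_0$ give an unconditionally
convergent spectral decomposition. The classical theorems give
unconditional convergence for $d\le2$ or for small potentials. We also
find all limit points of the eigenvalues modulo $1$. They form a
countable set, made of eigenvalues of lower-dimensional averaged
operators. The resolvent is bounded outside every
$\varepsilon$-neighborhood of the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Schr\"odinger operator
\begin{equation}\label{01}
Ly=-\Delta y+v(x)y,\qquad x\in\mathbb T=\mathbb R^d/\Gamma,
\end{equation}
with a complex-valued potential $v$. Here $\Gamma$ is a lattice. Let
$$
\Lambda=\{k\in\mathbb R^d:\ k\cdot\gamma\in2\pi\mathbb Z\ \text{ for all }
\gamma\in\Gamma\}
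$$
be its dual. We assume that the torus is {\em rational}, i.e., after a
change of scale,
\begin{equation}\label{02}
|k|^2\in\mathbb Z\quad\text{for all }k\in\Lambda .
\end{equation}
The main example is $\Gamma=2\pi\mathbb Z^d$. It includes the periodic,
antiperiodic and Dirichlet problems on the cube $[0,\pi]^d$ (see
Section 5). The hexagonal, face-centered and body-centered cubic
lattices are rational as well.

For $d=1$, (\ref{01}) is the Hill operator. Its Riesz projections $P_n$
are close to the projections $P_n^0$ of the free operator
$L^0=-\Delta$, even when $v\in H^{-1}$. A.~Savchuk and A.~Shkalikov
\cite{SS} proved that $\sum\|P_n-P_n^0\|^2<\infty$, and P.~Djakov and
B.~Mityagin \cite{DM1} proved that
$\|P_n-P_n^0\|_{L^1\to L^\infty}\to0$. By the Bari--Markus theorem, the
first of these facts makes the spectral decomposition
\begin{equation}\label{03}
f=S_Nf+\sum_{n>N}P_nf,\qquad f\in L^2,
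\end{equation}
unconditionally convergent. Here $S_N$ collects the finitely many
eigenvalues that are left over. In \cite[Section 1]{DM2}, Djakov and
Mityagin point out that convergence questions in several variables are
much harder, because of the structure of the free spectrum.

Let us recall what the general theory says about a bounded potential.
The root functions are complete (Keldysh), and expansions in them are
summable by the Abel--Lidskii method; see \cite{Ag,Ma}. The theorems of
V.~Katsnelson \cite{Kats} and of A.~Markus and V.~Matsaev
\cite[Theorem 6.12]{Ma} give unconditional convergence with parentheses
if $L^0$ has $O(r)$ eigenvalues below $r$. This means $d\le2$.

A second group of results allows any multiplicities but needs the
perturbation to be small compared with the gaps of $\Sp L^0$.
A.~Motovilov and A.~Shkalikov \cite{MoS} treat bounded perturbations
whose norm is less than half of the gap. B.~Mityagin and P.~Siegl
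\cite{MiS} recently proved the Riesz property for complex
$L^r$-potentials, $d/2<r<\infty$, on spheres and for the
multidimensional harmonic oscillator and the Landau Hamiltonian. In
these examples the perturbation becomes small, relative to the gaps, at
high energy.

Nothing of this kind happens on a torus. If $\Gamma=2\pi\mathbb Z^d$ and
$d\ge4$, then $\Sp L^0=\{0,1,2,\dots\}$, the multiplicities are
unbounded, and the effect of $v$ on the $n$-th eigenspace does not
decrease with $n$. So the results above apply when $\|v\|_\infty<1/2$,
while for larger $v$ the natural enclosures of neighboring eigenvalue
clusters overlap. O.~Veliev \cite{Ve} described the root functions for
potentials whose Fourier coefficients vanish outside a half-space. We
know of no published theorem on the convergence of (\ref{03}) for
general large complex potentials on a torus of dimension $d\ge3$.

Our main result, Theorem \ref{thm1}, states that {\em (\ref{03})
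converges unconditionally in every dimension, with no restriction on the
size of $v$}. Each $P_n$ collects the eigenvalues in a vertical strip of
width one. All continuous potentials are allowed, and so is a large
class of unbounded ones (Proposition \ref{prop1}).

The reason is given by Theorem \ref{thm2}. Modulo $1$, the eigenvalues
of $L$ accumulate exactly on the set
\begin{equation}\label{04}
\Sigma=\bigcup_{M\ne\mathbb R^d}\bigl(\Sp(-\Delta+v_M)+\mathbb Z\bigr),
\end{equation}
where $M$ runs over the proper rational subspaces and $v_M$ is the
average of $v$ along $M^\perp$. Away from $\Sigma$ the resolvent is
uniformly bounded at high energy. No closure is taken in (\ref{04}), so
$\Sigma$ is {\em countable}. Therefore one can always find contours that
pass between the eigenvalues, however large $v$ is.

Averaged potentials are a familiar tool in the self-adjoint theory; see
\cite{FKT} on unstable eigenvalues and \cite{AM} on semiclassical
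measures. The result closest to (\ref{04}) is due to D.~Bambusi,
B.~Langella and R.~Montalto \cite{BLM}. For smooth real potentials on any
flat torus they reduce the asymptotics of all eigenvalues to
lower-dimensional operators. Their method is a pseudodifferential normal
form and does not estimate non-orthogonal projections.

Our proof does not use a perturbation series near the spectrum. Instead
we translate the Fourier matrix of $L$ to infinity along the lattice and
pass to the limit. Condition (\ref{02}) leaves only countably many limit
operators, and the resonant part of each has discrete spectrum. To show
that one of them detects every unbounded sequence of resolvents, we use
the nested localization that M.~Lindner and M.~Seidel \cite{LS} invented
for band-dominated operators. This is done in Section 3. The summation
of the projections in Section 4 follows the scheme of T.~Kato
\cite[Ch.~V, \S4]{Ka}; compare \cite{MoS,MiS}. In Section 5 we give
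consequences and show that (\ref{02}) cannot be omitted.

\section{Main results}

We normalize the measure of $\mathbb T$ to be one and set
$e_k=e^{ik\cdot x}$, $k\in\Lambda$. A function $f=\sum f_ke_k$ is
identified with the sequence $(f_k)$, and
$\supp f=\{k\in\Lambda: f_k\ne0\}$. A potential $v=\sum V(m)e_m$ acts by
the matrix $V(k-k')$. By (\ref{02}),
\begin{equation}\label{20}
2k\cdot m\in\mathbb Z\quad\text{for all }k,m\in\Lambda .
\end{equation}

For $n\in\mathbb Z$ let $D_n$ be the diagonal operator with entries
$$
D_n(k)=1+\bigl|\,n-|k|^2\bigr| .
$$
For $0\le b<1/2$ put
\begin{equation}\label{21}
\|v\|_{(b)}=\sup_{n\in\mathbb Z}\|D_n^{-b}vD_n^{-b}\|_{L^2\to L^2}.
\end{equation}
This quantity does not increase with $b$, and
$\|v\|_{(b)}\le\|v\|_\infty$. Let $\mathcal V_b$ be the set of
distributions that are limits of trigonometric polynomials in the norm
(\ref{21}), and let $\mathcal V=\bigcup_{b<1/2}\mathcal V_b$. It is a
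linear space, and every $\mathcal V_b$ contains $C(\mathbb T)$.

\begin{Proposition}\label{prop1}
Let $q=(d+2)/2$ and $d/(2d+4)<b<1/2$. If $v\in L^q(\mathbb T)$ and, for
some $\delta>0$,
\begin{equation}\label{22}
\|v(\cdot+y)-v\|_q\le C|y|^\delta,\qquad y\in\mathbb R^d,
\end{equation}
then $v\in\mathcal V_b$.
\end{Proposition}

The proof is in Section 3. Condition (\ref{22}) allows singularities
$|x-a|^{-\beta}$ with $\beta<2d/(d+2)$, in particular Coulomb
singularities when $d\ge3$. It also holds for $1_\Omega\,\varphi$, where
$\Omega$ is a Lipschitz domain and $\varphi$ is smooth. By uniform
approximation, $\mathcal V$ contains all potentials that are piecewise
continuous with respect to a finite partition into Lipschitz domains.

From now on $v\in\mathcal V_b$, with $b<1/2$ fixed. Since
$D_0=1-\Delta$, the potential maps $H^{2b}$ into $H^{-2b}$, so it is a
compact operator from $H^1$ to $H^{-1}$. We define $L$ as the form sum
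$L^0+v$. It has compact resolvent, and $z\notin\Sp L$ if and only if
$z-L^0-v:H^1\to H^{-1}$ is injective, in which case this map is an
isomorphism. We write $R(z)$ for its inverse, and $R^0(z)$ when $v=0$.

A subspace $M\subset\mathbb R^d$ is called {\em rational} if it is
spanned by vectors from $\Lambda$; we allow $M=\{0\}$. Put
$$
v_M=\sum_{m\in\Lambda\cap M}V(m)e_m,\qquad L_M=L^0+v_M .
$$
The matrix of $v_M$ is the block-diagonal part of the matrix of $v$ with
respect to the cosets of $\Lambda\cap M$. Hence
$\|v_M\|_{(b)}\le\|v\|_{(b)}$ and $v_M\in\mathcal V_b$. Each block of
$L_M$ is a constant plus a Schr\"odinger operator in $\dim M$ variables
with quasi-periodic boundary conditions. Let $\Sigma$ be the set
(\ref{04}). It is countable and invariant under integer shifts. For
$d=1$ it equals $V(0)+\mathbb Z$, and for $d=2$ it is computed from Hill
operators.

\begin{Theorem}\label{thm1}
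Let $d\ge1$ and $v\in\mathcal V$. Let $t\in(0,1)$ be such that the line
$\Re z=t$ does not meet $\Sigma$; this excludes only countably many $t$.
There are $h>0$ and $N\in\mathbb N$ with the following properties.

{\rm(a)} The spectrum of $L$ lies in the half-strip $\Re z>-h$,
$|\Im z|<h$. The resolvent exists and is uniformly bounded on the
contours $C_n=n+C_0$, $n\ge N$, where $C_0$ is the boundary of the
rectangle
$$
\{t-1\le\Re z\le t,\ |\Im z|\le h\}.
$$

{\rm(b)} Let $P_n=\frac1{2\pi i}\int_{C_n}R(z)\,dz$, and let $S_N$ be the
Riesz projection for the eigenvalues with $\Re\lambda<N+t$. Then for
every $f\in L^2(\mathbb T)$ the series (\ref{03}) converges
unconditionally to $f$, and
\begin{equation}\label{23}
C^{-1}\|f\|^2\le\|S_Nf\|^2+\sum_{n>N}\|P_nf\|^2\le C\|f\|^2 .
\end{equation}
\end{Theorem}

In particular, $L^2(\mathbb T)$ has a Riesz basis with parentheses that
consists of root functions of $L$.

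\begin{Theorem}\label{thm2}
Let $d\ge1$ and $v\in\mathcal V$.

{\rm(a)} The countable set $\Sigma$ is closed. A point $\zeta$ belongs to
$\Sigma$ if and only if $\zeta=\lim(\lambda_j-n_j)$ for some eigenvalues
$\lambda_j$ of $L$ and some integers $n_j\to\infty$.

{\rm(b)} For every $\varepsilon>0$,
$$
\sup\{\|R(z)\|:\ \dist(z,\Sp L)\ge\varepsilon\}<\infty .
$$
\end{Theorem}

Both theorems come from one estimate. For $n\in\mathbb Z$ and
$\zeta\in\mathbb C$ consider the bounded operator
\begin{equation}\label{24}
A_n(\zeta)=D_n^{-1/2}(n+\zeta-L^0-v)D_n^{-1/2}
=J_n(\zeta)-D_n^{-1/2}vD_n^{-1/2},
\end{equation}
where $J_n(\zeta)$ is diagonal with entries $(n+\zeta-|k|^2)/D_n(k)$. We
write $A_n^M(\zeta)$ for the same operator with $v_M$ in place of $v$.
Put
$$
\nu_n(\zeta)=\inf_{\|f\|=1}\|A_n(\zeta)f\|,\qquad
\nu(\zeta)=\liminf_{n\to+\infty}\nu_n(\zeta).
$$
For fixed $n$, the operator $D_n^{-1/2}$ is an isomorphism from $L^2$
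onto $H^1$ and from $H^{-1}$ onto $L^2$. Therefore
$n+\zeta\notin\Sp L$ if and only if $\nu_n(\zeta)>0$, and then
\begin{equation}\label{25}
R(n+\zeta)=D_n^{-1/2}A_n(\zeta)^{-1}D_n^{-1/2},\qquad
\|A_n(\zeta)^{-1}\|=1/\nu_n(\zeta).
\end{equation}
Since $A_n(\zeta)-A_n(\zeta')=(\zeta-\zeta')D_n^{-1}$, we also have
\begin{equation}\label{26}
|\nu_n(\zeta)-\nu_n(\zeta')|\le|\zeta-\zeta'| .
\end{equation}

\begin{Lemma}\label{lem1}
$\nu(\zeta)=0$ if and only if $\zeta\in\Sigma$.
\end{Lemma}

This lemma is proved in Section 3. By (\ref{26}), a bound
$\nu_n(\zeta)\ge c>0$ for large $n$ extends, with $c/2$, to a
neighborhood of $\zeta$. A finite covering then gives the form of the
lemma that is needed in Section 4.

\begin{Corollary}\label{cor1}
If $K\subset\mathbb C$ is compact and $K\cap\Sigma=\emptyset$, then there
are $N$ and $C$ such that, for $n\ge N$ and $\zeta\in K$, the point
$n+\zeta$ is not in $\Sp L$ and
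$$
\|R(n+\zeta)\|\le\|D_n^bR(n+\zeta)D_n^b\|\le\|A_n(\zeta)^{-1}\|\le C .
$$
\end{Corollary}

\section{Proofs and technical lemmas}

In the proof of Lemma \ref{lem1} the point $\zeta$ is fixed, and we omit
it from the notation. We will use twice that, for a trigonometric
polynomial $w$ and every $n$,
\begin{equation}\label{30}
\|D_n^{-1/2}(v-w)D_n^{-1/2}\|\le\|v-w\|_{(b)} .
\end{equation}

The first step is to shrink the support of an approximate null vector.
The next lemma and its iteration below are adapted from \cite{LS}.

\begin{Lemma}\label{lem2}
For every $\varepsilon>0$ there is $\ell=\ell(\varepsilon,v)$ with the
following property. For every $n$ and every unit vector $f$ there is a
unit vector $g$ such that
$$
\supp g\subset\supp f,\qquad\diam\supp g\le\ell,\qquad
\|A_ng\|\le\|A_nf\|+\varepsilon .
$$
\end{Lemma}

\begin{proof}
Choose a trigonometric polynomial $w=\sum W(m)e_m$ with
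$\|v-w\|_{(b)}\le\varepsilon/3$. By (\ref{30}),
$$
A_n=J_n-\sum_mW(m)Z_m-E,\qquad Z_m=D_n^{-1/2}e_mD_n^{-1/2},\quad
\|E\|\le\varepsilon/3 .
$$
Let $\chi$ be the indicator of $\{k\in\Lambda:|k|\le\ell/2\}$, normalized
in $\ell^2(\Lambda)$. For $a\in\Lambda$ let $\chi_a$ be the diagonal
operator with entries $\chi(k-a)$. Then
\begin{equation}\label{31}
\sum_a\|\chi_au\|^2=\|u\|^2\quad\text{for all }u .
\end{equation}
The operator $J_n$ commutes with $\chi_a$. The operator $Z_m$ is the
shift by $m$ with weights not exceeding one, so
$$
\sum_a\|(Z_m\chi_a-\chi_aZ_m)f\|^2\le
\|\chi(\cdot+m)-\chi\|_{\ell^2}^2 .
$$
For fixed $m$ the right side tends to zero as $\ell\to\infty$. Choose
$\ell$ so that
$\sum_m|W(m)|\,\|\chi(\cdot+m)-\chi\|_{\ell^2}\le\varepsilon/3$.
By (\ref{31}), each of the families $(E\chi_af)_a$ and $(\chi_aEf)_a$ has
$\ell^2$-norm at most $\varepsilon/3$. The triangle inequality now gives
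$$
\Bigl(\sum_a\|A_n\chi_af\|^2\Bigr)^{1/2}\le
\Bigl(\sum_a\|\chi_aA_nf\|^2\Bigr)^{1/2}+\varepsilon
=\|A_nf\|+\varepsilon .
$$
Since $\sum_a\|\chi_af\|^2=1$, there is $a$ such that $\chi_af\ne0$ and
$g=\chi_af/\|\chi_af\|$ satisfies the required inequality.
\end{proof}

The second step is to compute the limits of translates of $A_n$. Let
$T_k$ denote the unitary shift $e_m\mapsto e_{m+k}$. For a rational
subspace $M$, an integer $n_0$ and $k_0\in\Lambda$, let $B(M,n_0,k_0)$ be
the compression of $T_{k_0}^{-1}A_{n_0}T_{k_0}$ to
$\ell^2(\Lambda\cap M)$. Up to the shift $T_{k_0}$, this is the block of
$A_{n_0}^M$ on the coset $k_0+\Lambda\cap M$. The operator $A^M_{n_0}$ is
the orthogonal sum of such blocks.

\begin{Lemma}\label{lem3}
Let $M$ be a rational subspace, and let $n_j\in\mathbb Z$ and
$k_j\in\Lambda$, $j\ge0$, satisfy the following conditions:

{\rm(i)} $n_j-|k_j|^2$ does not depend on $j$;

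{\rm(ii)} for $m\in\Lambda\cap M$, the number $k_j\cdot m$ does not
depend on $j$;

{\rm(iii)} for $m\in\Lambda\setminus M$, the sequence $k_j\cdot m$ tends
to $+\infty$ or to $-\infty$.

Then, in the strong operator topology,
\begin{equation}\label{32}
T_{k_j}^{-1}A_{n_j}T_{k_j}\to B(M,n_0,k_0)\oplus J,
\end{equation}
where $J$ is a diagonal operator on $\ell^2(\Lambda\setminus M)$ with
entries $\pm1$.
\end{Lemma}

\begin{proof}
The number
$$
n_j-|k_j+m|^2=(n_j-|k_j|^2)-2k_j\cdot m-|m|^2
$$
equals $n_0-|k_0+m|^2$ if $m\in M$, and tends to $+\infty$ or $-\infty$
if $m\notin M$. The diagonal operators
$$
T_{k_j}^{-1}J_{n_j}T_{k_j}\quad\text{and}\quad
T_{k_j}^{-1}D_{n_j}^{-1/2}T_{k_j}
$$
are uniformly bounded, so they converge strongly. On $\Lambda\cap M$
their entries do not depend on $j$. Outside $M$ the limit entries are
$\pm1$ and $0$, respectively. The shifts commute with $v$. This proves
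(\ref{32}) when $v$ is a trigonometric polynomial.

By (\ref{30}), replacing $v$ with $w$ changes every operator in
(\ref{32}), including the limit, by at most $\|v-w\|_{(b)}$ in norm. The
general case follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem1}]
Suppose first that $\nu(\zeta)=0$. Then there are $n_j\to+\infty$ and
unit vectors $f_j$ with $\|A_{n_j}f_j\|\le2^{-j}$.

Fix $j\ge2$ and put $f_{j,j+1}=f_j$. For $i=j,j-1,\dots,2$, in this
order, apply Lemma \ref{lem2} with $\varepsilon=2^{-i}$ to $f_{j,i+1}$,
and call the result $f_{j,i}$. These unit vectors satisfy
\begin{gather}
\supp f_{j,2}\subset\supp f_{j,3}\subset\dots\subset\supp f_{j,j},
\qquad\diam\supp f_{j,i}\le\ell_i,\label{33}\\
\|A_{n_j}f_{j,i}\|\le2^{-j}+\sum_{s=i}^j2^{-s}=2^{1-i},\label{34}
\end{gather}
where $\ell_i=\ell(2^{-i},v)$ does not depend on $j$.

If a unit vector $g$ is supported in $\{k:D_n(k)\ge\kappa\}$, then by
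(\ref{24})
$$
\|A_ng\|\ge1-\frac{1+|\zeta|}{\kappa}-\|v\|_{(b)}\,\kappa^{b-1/2}.
$$
Fix $\kappa$ so large that the right side exceeds $1/2$. By (\ref{34})
with $i=2$, there is a point $k_j\in\supp f_{j,2}$ with
$D_{n_j}(k_j)<\kappa$. Thus the integers $n_j-|k_j|^2$ are bounded, and
$|k_j|\to\infty$.

Now we use rationality. By (\ref{02}), (\ref{20}) and a diagonal
argument, we may pass to a subsequence along which $n_j-|k_j|^2$ is
constant and, for each $m\in\Lambda$, the sequence $k_j\cdot m$ is either
eventually constant or tends to $+\infty$ or $-\infty$. Let $G$ be the
set of those $m$ for which it is eventually constant. This is a subgroup
of $\Lambda$, and it contains every $m\in\Lambda$ that has a nonzero
multiple in $G$. Hence $G=\Lambda\cap M$, where $M$ is the linear span of
$G$. Since $|k_j|\to\infty$, we have $M\ne\mathbb R^d$.

The group $G$ is finitely generated, so after discarding finitely many
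terms we get conditions (i)--(iii) of Lemma \ref{lem3}. Denote the first
remaining pair by $(n_0,k_0)$, and put $B=B(M,n_0,k_0)$.

Fix $i\ge2$. By (\ref{33}), the unit vectors $T_{k_j}^{-1}f_{j,i}$,
$j\ge i$, are supported in the finite set
$\{m\in\Lambda:|m|\le\ell_i\}$. A subsequence of them converges in norm
to a unit vector $\varphi_i$. By (\ref{32}) and (\ref{34}),
$$
\|(B\oplus J)\varphi_i\|\le2^{1-i}.
$$
The same operator $B\oplus J$ appears here for every $i$, and $J$ is
unitary. Hence $B$ is not bounded below, and neither is $A^M_{n_0}$.
This means that $n_0+\zeta\in\Sp L_M$, so $\zeta\in\Sigma$.

Conversely, let $n_0+\zeta\in\Sp L_M$, where $n_0\in\mathbb Z$ and
$M\ne\mathbb R^d$. Then $A^M_{n_0}$ has a nonzero kernel, so
$B(M,n_0,k_0)\varphi=0$ for some $k_0$ and some unit vector $\varphi$. By
(\ref{20}), $M^\perp$ is given by linear equations with rational
coefficients in a basis of $\Lambda$. Therefore it has a basis
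$u_1,\dots,u_s\in\Lambda$, $s\ge1$. Put
$$
k_j=k_0+ju_1+j^2u_2+\dots+j^su_s,\qquad n_j=n_0-|k_0|^2+|k_j|^2 .
$$
If $m\notin M$, then $k_j\cdot m$ is a nonconstant polynomial in $j$. So
(i)--(iii) hold and $n_j\to+\infty$. By (\ref{32}),
$\|A_{n_j}T_{k_j}\varphi\|\to0$, and $\nu(\zeta)=0$.
\end{proof}

It remains to check that singular potentials are admissible. We use the
following theorem of J.~Bourgain and C.~Demeter \cite[Theorem 2.4 and
Remark 2.5]{BD}. Let $p=2(d+2)/d$, $\eta>0$ and $\rho\ge1$. If
$\supp f\subset\{|k|\le\rho\}$, then
\begin{equation}\label{35}
\|e^{i\tau\Delta}f\|_{L^p([0,2\pi]\times\mathbb T)}\le
C_\eta\,\rho^\eta\|f\|_2 .
\end{equation}
For $a\in\Lambda$ we have
$|e^{i\tau\Delta}(e_af)(x)|=|(e^{i\tau\Delta}f)(x-2\tau a)|$. So
(\ref{35}) holds for balls centered at any point of $\Lambda$. This
observation and the decomposition into cubes below go back to
\cite{Bo1}.

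\begin{proof}[Proof of Proposition \ref{prop1}]
Let $\supp f$ lie in a cube of side $\rho\ge1$. Write
$f=\sum_{j\ge0}f^{(j)}$, where $f^{(j)}$ is the part of $f$ with
$2^j\le D_n(k)<2^{j+1}$. For fixed $x$, the function
$\tau\mapsto e^{i\tau(\Delta+n)}f^{(j)}(x)$ is a trigonometric polynomial
of degree less than $2^{j+1}$. By Nikolskii's inequality,
$$
|f^{(j)}(x)|^p\le C2^j\int_0^{2\pi}|e^{i\tau\Delta}f^{(j)}(x)|^p\,d\tau .
$$
Integration in $x$ and (\ref{35}) give
$\|f^{(j)}\|_p\le C2^{j/p}\rho^\eta\|f^{(j)}\|_2$. Since $b>1/p$,
summation over $j$ yields
\begin{equation}\label{36}
\|f\|_p\le C\rho^\eta\|D_n^bf\|_2,
\end{equation}
with $C$ independent of $n$, $\rho$ and the cube.

Let $w$ be a trigonometric polynomial with
$\supp w\subset\{|k|\le\rho\}$. Partition $\mathbb R^d$ into cubes $Q$ of
side $\rho$, and split trigonometric polynomials $f$ and $g$
accordingly. For each $Q$, the product $\langle wf_Q,g_{Q'}\rangle$ is
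nonzero for at most $C(d)$ cubes $Q'$, and vice versa. Since
$1/q+2/p=1$, H\"older's inequality, (\ref{36}) and the Cauchy inequality
give
$$
|\langle wf,g\rangle|\le C\rho^{2\eta}\|w\|_q\|D_n^bf\|_2\|D_n^bg\|_2 .
$$
Thus
\begin{equation}\label{37}
\|w\|_{(b)}\le C\rho^{2\eta}\|w\|_q .
\end{equation}

Take a Schwartz function $\phi$ on $\mathbb R^d$ with integral one and
Fourier transform supported in the unit ball. Put
$v_j=v*2^{jd}\phi(2^j\cdot)$. Then $\supp v_j\subset\{|k|\le2^j\}$, and
$\|v-v_j\|_q\le C2^{-j\delta}$ by (\ref{22}). With $2\eta<\delta$,
(\ref{37}) shows that $\sum\|v_{j+1}-v_j\|_{(b)}<\infty$. The Fourier
coefficients of $v_j$ converge to those of $v$, so
$\|v-v_j\|_{(b)}\to0$.
\end{proof}

\section{Proof of the main theorems}

Far from the positive semi-axis, perturbation theory is enough. Put
$$
W_n=D_n^{-b}vD_n^{-b},\qquad Y_n(z)=D_n^bR(z)D_n^b,
$$
and fix $h\ge2$ such that $4h^{2b-1}\|v\|_{(b)}\le1$.

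\begin{Lemma}\label{lem4}
If $\dist(z,[0,\infty))\ge h$, $n\in\mathbb Z$ and $|\Re z-n|\le1$, then
$z\notin\Sp L$ and $\|R(z)\|\le\|Y_n(z)\|\le4$. The same is true for
every $L_M$.
\end{Lemma}

\begin{proof}
We have $D_n(k)\le2+|z-|k|^2|\le2|z-|k|^2|$. So the operator
$Y^0=D_n^bR^0(z)D_n^b$ has norm at most $2h^{2b-1}$, and
$\|Y^0W_n\|\le1/2$.

If $Lf=zf$, then $f=R^0(z)vf$, i.e., $D_n^bf=Y^0W_nD_n^bf$, and so $f=0$.
The identity $R=R^0+R^0vR$ now gives $Y_n=Y^0+Y^0W_nY_n$, whence
$\|Y_n\|\le2\|Y^0\|\le4$. The last claim follows from
$\|v_M\|_{(b)}\le\|v\|_{(b)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lem4}, $\Sp L$ lies in the stated half-strip, and $\Sigma$
lies in the strip $|\Im z|<h$. By the choice of $t$, the contour $C_0$
does not meet $\Sigma$. Corollary \ref{cor1} gives $N>h$ such that
\begin{equation}\label{40}
\|Y_n(z)\|\le C\qquad\text{for }z\in C_n,\ n\ge N .
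\end{equation}
This proves (a).

For $z\notin\Sp L\cup\Sp L^0$ and any $n$, the identity
$R=R^0+R^0vR^0+R^0vRvR^0$ reads
$$
R-R^0=R^0D_n^b\,(W_n+W_nY_nW_n)\,D_n^bR^0 .
$$
Therefore
\begin{equation}\label{41}
|\langle(R(z)-R^0(z))f,g\rangle|\le
C(1+\|Y_n(z)\|)\,\|D_n^bR^0(z)f\|\,\|D_n^bR^0(\bar z)g\| .
\end{equation}

The contour $C_0$ does not meet $\mathbb Z$, so there is $c>0$ such that
$|z-|k|^2|\ge cD_n(k)$ for all $z\in C_n$ and $k\in\Lambda$. The free
projection $P_n^0=\frac1{2\pi i}\int_{C_n}R^0(z)\,dz$ is the orthogonal
projection onto $\ker(L^0-n)$. Integrating (\ref{41}) over $C_n$ and
using (\ref{40}), we get
\begin{equation}\label{42}
|\langle(P_n-P_n^0)f,g\rangle|\le C\|D_n^{b-1}f\|\,\|D_n^{b-1}g\|,
\qquad n>N .
\end{equation}
Since $2-2b>1$,
$$
\sum_{n\in\mathbb Z}\|D_n^{b-1}f\|^2
=\sum_k|f_k|^2\sum_{j\in\mathbb Z}(1+|j|)^{2b-2}\le C\|f\|^2 .
$$
So (\ref{42}) and the Cauchy inequality imply
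$\sum_{n>N}|\langle P_nf,g\rangle|\le C\|f\|\|g\|$. It follows that
\begin{equation}\label{43}
\Bigl\|\sum_{N<j\le n}\theta_jP_j\Bigr\|\le C
\qquad\text{for all $n$ and all }|\theta_j|\le1 .
\end{equation}

Next we show that $S_n=S_N+\sum_{N<j\le n}P_j$ tends to the identity.
This operator is the Riesz projection for the rectangle
$$
\Pi_n=\{-n\le\Re z\le n+t,\ |\Im z|\le n\}.
$$
Let $S_n^0$ be the corresponding projection of $L^0$. For
$z\in\partial\Pi_n$ let $n'$ be the integer part of $\Re z$. Then
$\|Y_{n'}(z)\|\le C$. Indeed, on the part of the right side where
$|\Im z|\le h$ this is (\ref{40}), and elsewhere it is Lemma \ref{lem4}.

Let $f$ and $g$ be trigonometric polynomials. For fixed $k$ and large
$n$ we have $D_{n'}(k)\le2n$ and $|z-|k|^2|\ge n/2$ on $\partial\Pi_n$.
So (\ref{41}), with $n'$ in place of $n$, gives
$$
\langle(S_n-S_n^0)f,g\rangle=O(n\cdot n^{2b-2})\to0 .
$$
By (\ref{43}) the operators $S_n$ are uniformly bounded, hence $S_n\to I$
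weakly. The union of their ranges is then a weakly dense subspace, so it
is dense. For $f$ in this union, $S_nf=f$ when $n$ is large. Thus
$S_n\to I$ strongly.

If $F$ is a finite set of integers greater than $n$, then by (\ref{43})
$$
\Bigl\|\sum_{j\in F}P_jf\Bigr\|
=\Bigl\|\sum_{j\in F}P_j(f-S_nf)\Bigr\|\le C\|f-S_nf\| .
$$
So the convergence is unconditional. Finally, each operator
$U=\pm S_N+\sum_{N<j\le n}\pm P_j$ satisfies $\|U\|\le C$ and $U^2=S_n$.
Hence $C^{-1}\|S_nf\|\le\|Uf\|\le C\|f\|$. Averaging $\|Uf\|^2$ over the
signs and letting $n\to\infty$, we obtain (\ref{23}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) By (\ref{26}) the function $\nu$ is continuous, so its zero set
$\Sigma$ is closed. If $\lambda_j-n_j\to\zeta$, then
$\nu_{n_j}(\lambda_j-n_j)=0$, and (\ref{26}) gives $\nu(\zeta)=0$.

Conversely, let $\zeta\in\Sigma$. Since $\Sigma$ is countable, there are
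arbitrarily small discs $\mathcal D$ centered at $\zeta$ whose boundary
does not meet $\Sigma$. By Corollary \ref{cor1}, $\|A_n(\cdot)^{-1}\|\le
C$ on $\partial\mathcal D$ for large $n$. If $n+\mathcal D$ contains no
eigenvalue, then $A_n(\cdot)^{-1}$ is holomorphic in $\mathcal D$, and
the maximum principle gives $\nu_n(\zeta)\ge1/C$. But $\nu(\zeta)=0$.
Hence $n+\mathcal D$ contains an eigenvalue for infinitely many $n$.

(b) Cut the rectangle bounded by $C_0$ into finitely many closed cells of
diameter less than $\varepsilon$, using horizontal and vertical lines
that avoid $\Sigma$. Let $K$ be the union of the boundaries of the cells.
By Corollary \ref{cor1}, $\|R\|\le C$ on $n+K$ for all $n\ge N'$.

Let $\dist(z,\Sp L)\ge\varepsilon$. If $z$ lies in the translate of a
cell by $n\ge N'$, then this translate contains no eigenvalue, and
$\|R(z)\|\le C$ by the maximum principle. If $\dist(z,[0,\infty))\ge h$,
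we use Lemma \ref{lem4}. All other such $z$ lie in a compact subset of
the resolvent set.
\end{proof}

\section{Miscellaneous}

1. {\em Other boundary conditions.} Let $v$ be continuous on the cube
$[0,\pi]^d$, and let $\mathbb T=\mathbb R^d/2\pi\mathbb Z^d$. If $v$ is
extended evenly in each variable, then the Dirichlet problem is the
restriction of $L$ to the functions that are odd in each variable. The
Neumann problem is its restriction to the even ones. If $v$ is extended
$\pi$-periodically, then the periodic and antiperiodic problems are the
restrictions to the functions that keep or change sign under the shift
of each variable by $\pi$.

In all cases the extension belongs to $\mathcal V$, and the orthogonal
projection onto the subspace commutes with $L^0$ and $v$, hence with the
Riesz projections. So the conclusions of Theorem \ref{thm1} hold for
these problems. The same argument works whenever the extension satisfies
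(\ref{22}). It also covers Floquet conditions with any rational
quasi-momentum $\theta\in r^{-1}\Lambda$, $r\in\mathbb N$: one passes to
the rational torus $\mathbb R^d/r\Gamma$ and rescales.
\vspace{2mm}

2. {\em Further consequences.} The parentheses need only join
eigenvalues that are very close to each other.

\begin{Corollary}\label{cor2}
Let $v\in\mathcal V$ and $\varepsilon>0$. The spectrum of $L$ can be
split into finite groups of diameter less than $\varepsilon$ so that the
corresponding spectral decomposition converges unconditionally.
\end{Corollary}

\begin{proof}
Take the cells from the proof of Theorem \ref{thm2}(b). For large $n$,
the Riesz projections $P_{n,i}$ for their translates by $n$ are
uniformly bounded. They satisfy $P_{n,i}=P_nP_{n,i}P_n$ and
$\sum_iP_{n,i}=P_n$, and the number of cells does not depend on $n$. Let
each of the finitely many remaining eigenvalues form its own group, and
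apply (\ref{23}).
\end{proof}

If $v\in\mathcal V$ is bounded, then Theorem \ref{thm2}(b) and the
Gearhart--Pr\"uss theorem \cite{Pr} give
$$
\lim_{\tau\to+\infty}\tau^{-1}\log\|e^{-i\tau L}\|
=\sup\{\Im\lambda:\ \lambda\in\Sp L\}.
$$
So the best decay rate for the damped Schr\"odinger equation on a
rational torus is determined by the eigenvalues alone.

Theorem \ref{thm2} has content for real potentials too. However large
$v$ is, $\Sp L$ has gaps of a fixed length that repeat with period one
at high energy.
\vspace{2mm}

3. {\em The deviations $P_n-P_n^0$ do not tend to zero if $d\ge2$.} Let
$v\in\mathcal V$ be bounded, with $V(m)\ne0$ for some $m\ne0$. Take a
large vector $k\in\Lambda$ orthogonal to $m$, and put $n=|k|^2$. Since
$P_n$ commutes with $L$,
$$
|m|^2\langle P_ne_k,e_{k+m}\rangle=\langle(P_nv-vP_n)e_k,e_{k+m}\rangle .
$$
If $P_n$ is replaced by $P_n^0$, the left side becomes $0$ and the right
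side becomes $-V(m)$. Hence, for infinitely many $n$,
$$
\|P_n-P_n^0\|\ge\frac{|V(m)|}{|m|^2+2\|v\|_\infty}.
$$
Thus the theorem of \cite{DM1} is special to one dimension, and Theorem
\ref{thm1} cannot be obtained by comparing $P_n$ with $P_n^0$ through the
Bari--Markus condition.
\vspace{2mm}

4. {\em Rationality cannot be omitted.} Let $\alpha>0$ be irrational,
$\Lambda=\mathbb Z^5\times\sqrt\alpha\,\mathbb Z^5$, and $v=e_m$ with
$m=(1,0,0,0,0,\sqrt\alpha,0,0,0,0)$. For a finite set $F\subset\Sp L$ let
$P_F$ be its Riesz projection. We claim that $\|P_{F_j}\|\to\infty$ for
every sequence of finite sets $F_j$ increasing to $\Sp L$. For rational
$\alpha$, Theorem \ref{thm1} applies to the same potential.

We have
$(vR^0(z))^se_k=\prod_{0\le i<s}(z-|k+im|^2)^{-1}e_{k+sm}$. The number of
$i$ with $|z-|k+im|^2|\le2$ is bounded uniformly in $k$. So the series
$R=\sum_sR^0(vR^0)^s$ converges for all $z\notin\Sp L^0$, and
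$$
\langle Re_k,e_k\rangle=\frac1{z-|k|^2},\qquad
\langle Re_k,e_{k+m}\rangle=\frac1{(z-|k|^2)(z-|k+m|^2)} .
$$
Thus $\Sp L=\Sp L^0$. Moreover, if $|k|^2\in F$ and $|k+m|^2\notin F$,
then
\begin{equation}\label{50}
\|P_F\|\ge\bigl||k+m|^2-|k|^2\bigr|^{-1}.
\end{equation}

Let $r,s$ be odd, and let $a\ge r^2$ and $a'\ge s^2$ be integers. Take
$(r-1)/2$ and $\sqrt\alpha\,(s-1)/2$ as the first and sixth coordinates
of $k$. By the four squares theorem, the other coordinates can be chosen
so that
$$
|k|^2=a+\alpha a',\qquad|k+m|^2=(a+r)+\alpha(a'+s).
$$
Given $\varepsilon>0$, Kronecker's theorem provides two pairs of odd
numbers with $0<r_i+\alpha s_i<\varepsilon$ and $s_1>0>s_2$. Start from a
pair $(a_0,a_0')$ with large entries. At each step add $(r_1,s_1)$ if the
second entry is less than $a_0'$, and add $(r_2,s_2)$ otherwise. The
second entry stays in $[a_0'+s_2,a_0'+s_1]$, and the first stays at least
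$a_0-\alpha s_1$. So every step is of the kind just described, and
$a+\alpha a'$ increases to infinity by steps less than $\varepsilon$.
This chain leaves any finite set $F$ that contains $a_0+\alpha a_0'$. By
(\ref{50}), $\|P_F\|\ge1/\varepsilon$ for every such $F$, which proves
the claim.
\vspace{2mm}

5. {\em Higher order operators.} Let $\sigma$ be a polynomial that takes
nonnegative integer values on $\Lambda$ and tends to infinity on
$\Lambda$, and let $v$ be continuous. Theorem \ref{thm1} holds for
$\sigma(-i\nabla)+v$, with another countable set in place of $\Sigma$.
This covers $(-\Delta)^l+v$ for all $l$ and $d$, whereas the counting
condition of Markus and Matsaev requires $2l\ge d$.

Indeed, take $b=0$ and replace $|k|^2$ by $\sigma(k)$. The form of the
symbol matters only in the description of the limit operator. In the
first half of the proof of Lemma \ref{lem1}, choose the subsequence so
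that for each $m$ the integers $n_j-\sigma(k_j+m)$ are eventually
constant or tend to $+\infty$ or $-\infty$. Let $G$ be the set of $m$ of
the first kind. On the finite-dimensional space of polynomials of degree
at most $\deg\sigma$, the evaluations at the points of $G$ are spanned by
finitely many of them, and $G$ consists of all $m$ whose evaluation lies
in this span. So there are only countably many possible sets $G$, and
from some $j$ on the sequences are constant for all $m\in G$ at once.

As before, $\nu(\zeta)=0$ implies that $n_0+\zeta$ is an eigenvalue of
the compression of the operator to $\ell^2(k_0+G)$. These countably many
compressions have discrete spectra in the strip
$|\Im z|\le\|v\|_\infty$. Take for $\Sigma$ the union of the integer
shifts of these spectra. Then Corollary \ref{cor1} and the proof of
Theorem \ref{thm1} are unchanged.
\vspace{2mm}

6. {\em Rougher potentials.} For $d=1$ our class $\mathcal V$ is smaller
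than the class $H^{-1}$ of \cite{SS,DM1}. For $d\ge3$ we have not proved
that it contains every bounded measurable function. This question
reduces to a bound for the free operator.

Suppose that, for some $p>2$, all eigenfunctions of $L^0$ satisfy
$\|u\|_p\le C\|u\|_2$. If $D_n(k)\le2^j$ on $\supp f$, then
$\|f\|_p\le C2^{j/2}\|f\|_2$ by the Cauchy inequality. Interpolation with
$L^2$ and summation over $j$ show that for each $r\in(2,p)$ there is
$b<1/2$ with $\|f\|_r\le C\|D_n^bf\|_2$. By H\"older's inequality,
$L^q\subset\mathcal V$ for all $q>p/(p-2)$, so Theorems \ref{thm1} and
\ref{thm2} hold for these potentials. On the square torus the hypothesis
with $p=4$ is a theorem of A.~Zygmund \cite{Zy}. For $d\ge3$, bounds of
this type were conjectured by Bourgain \cite{Bo2}.

\end{document}
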